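\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newcommand{\e}{\mathbf e}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathcal R}
\newcommand{\G}{\mathcal G}
\newcommand{\Si}{\mathfrak S}

\title{Clustering in coagulation-fragmentation processes and random
combinatorial structures without regular variation: Asymptotic formulae,
limiting laws and sharp conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent Mathematics Subject Classification: Primary 60C05, 05A16; secondary
60K35, 60F05, 11P82.

\noindent Keywords and phrases: Coagulation-fragmentation process, random
combinatorial structures, local limit theorem, largest cluster, resonances.

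\begin{abstract}
The limiting law of the largest cluster in an expansive random structure is
known when the parametric function $a_j$ is regularly varying. We obtain it
assuming only that $\sum_{j\le x}j^2a_j\gg x^{l+2}$ and
$\log^+a_j=o(j^{l/(l+2)})$ for some $l>0$, and we show that the second bound
cannot be relaxed. Under the same assumptions we find the asymptotics of the
partition function and the law of the smallest cluster. These take their
classical form if and only if $\sum_ja_j\sin^2\pi j\alpha=\infty$ for every
non-integer $\alpha$; otherwise they contain an explicit oscillating factor.
All the results also hold under Lyapunov's condition with rate
$o((\log\log B)^{-1/2})$, where $B^2$ is the variance in Khintchine's model.
For the local limit theorem this rate is best possible.
\end{abstract}

\section{Introduction: The objective and the context}

Let a partition of $n$ with $k_j$ parts (= clusters) of size $j$ have
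probability proportional to $\prod_ja_j^{k_j}/k_j!$. The nonnegative sequence
$a=\{a_j\}$ is called the parametric function. This measure describes the
equilibrium of a reversible coagulation-fragmentation process and the
components of a random assembly. Its partition function $c_n$ also enumerates
multisets and additive number systems. We ask how little must be assumed
about $a$ in order to determine $c_n$ and the laws of the largest and the
smallest clusters.

Freiman and Granovsky \cite{FG05} considered $a_j\sim j^{l-1}L(j)$, with $l>0$
and $L$ slowly varying. They identified $n^{1/(l+1)}$ as the threshold for the
largest cluster and found the limiting law of the smallest one. Under the same
assumption, Panagiotou and Ramzews \cite{PR} refined the threshold to a Gumbel
law. For oscillating functions,
\begin{equation}\label{osc}
h_1j^{l_1-1}\le a_j\le h_2j^{l_2-1},\qquad 0<l_1\le l_2,
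\end{equation}
the asymptotics of $c_n$ \cite{FG02,GS,PR,CFFM} and the law of the smallest
cluster \cite{PR} were obtained under the restriction $l_1>\frac23l_2$. We
know of no limiting law for the largest cluster in the setting \eqref{osc}.

We remove the restriction on $l_1/l_2$, the pointwise lower bound and the
polynomial upper bound. It is enough that, for some $l>0$,
\begin{equation}\label{E}
\liminf_{x\to\infty}x^{-l-2}\sum_{j\le x}j^2a_j>0,
\qquad \log^+a_j=o\big(j^{l/(l+2)}\big).
\end{equation}
It is also enough that Lyapunov's condition hold with the rate \eqref{L}
below. Let $\sigma_n$ solve $\sum_jja_je^{-\sigma j}=n$. Our main result is
that, under either assumption, the size $\bar q_n$ of the largest cluster
satisfies
\[
\Pr(\bar q_n\le r)=\exp\Big(-\sum_{j>r}a_je^{-\sigma_nj}\Big)+o(1),
\quad\text{uniformly in }r.
\]
We also obtain asymptotic formulae for $c_n$ and for the law of the smallest
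cluster, with a necessary and sufficient condition for them to take the
familiar form.

Section 2 contains the setting. In Section 3 we prove the local limit theorem
and derive the limiting laws from it. The main tool is a bound on the
characteristic function that is built up one scale at a time. Section 4 shows
that neither assumption can be relaxed by changing $o$ to $O$. Sections 5 and
6 interpret the results in the fields of application.

\section{Mathematical setting and preliminaries}

Throughout, $a_j\ge0$, the series $S(z)=\sum_{j\ge1}a_jz^j$ has radius of
convergence $1$, and $r_0$ is an integer with $\gcd\{j\le r_0:a_j>0\}=1$. These
are normalisations: the measure below is unchanged when $a_j$ is replaced by
$y^ja_j$, and a common divisor of the cluster sizes can be divided out. Write
\[
g(z)=e^{S(z)}=\sum_{n\ge0}c_nz^n,\qquad
\exp\Big(\sum_{j\le r}a_jz^j\Big)=\sum_{n\ge0}c_n^{(r)}z^n,
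\]
and put $c_n=0$ for $n<0$. For large $n$ we have $c_n>0$, and we define
\begin{equation}\label{mu}
\mu_n(k_1,\dots,k_n)=\frac1{c_n}\prod_{j=1}^n\frac{a_j^{k_j}}{k_j!},
\qquad\sum_jjk_j=n.
\end{equation}
Under $\mu_n$, let $K_j$ be the number of clusters of size $j$, and let
$\bar q_n$ and $\underline q_n$ be the largest and the smallest sizes. Thus
$\Pr(\bar q_n\le r)=c_n^{(r)}/c_n$.

We use Khintchine's probabilistic method \cite{Kh}, as in \cite{FG05}. Put
$\T=\mathbb R/\mathbb Z$ and $\e(x)=e^{2\pi ix}$, and let $\|x\|$ be the
distance from $x$ to $\mathbb Z$. The letters $h,h_i,C$ denote positive
constants. An \emph{intensity} is a nonnegative sequence
$\lambda=\{\lambda_j\}$ with $\sum j^3\lambda_j<\infty$. It determines
independent Poisson$(\lambda_j)$ variables $Z_j$, the sum $Y=\sum jZ_j$, and
the cumulants
\[
M=\sum_jj\lambda_j,\qquad B^2=\sum_jj^2\lambda_j,\qquad
\rho=\sum_jj^3\lambda_j.
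\]
The characteristic function of $Y$ is
$\varphi(\alpha)=\exp\sum_j\lambda_j(\e(j\alpha)-1)$, so that
\[
\Pr(Y=m)=\int_\T\varphi(\alpha)\e(-m\alpha)\,d\alpha,\qquad
|\varphi|=e^{-V},\qquad V(\alpha)=2\sum_j\lambda_j\sin^2\pi j\alpha.
\]
We will use the elementary inequalities
\begin{gather}
V(\alpha\pm\beta)\le2V(\alpha)+2V(\beta),\qquad
V(\alpha)\le2\pi^2B^2\|\alpha\|^2,\label{sub}\\
V(\alpha)\ge8B^2\|\alpha\|^2,\quad\text{if $\lambda_j=0$ for $j>x$ and }
\|\alpha\|\le\frac1{2x}.\label{low}
\end{gather}

The intensities relevant to our problem are
\begin{equation}\label{lam}
\lambda_j=a_je^{-\sigma j}\,1_{\{j\le r\}},
\end{equation}
where the free parameter $\sigma$ is real if $r<\infty$ and positive if
$r=\infty$. For these,
\begin{equation}\label{rep}
c_m^{(r)}=\exp\Big(\sum_j\lambda_j+m\sigma\Big)\Pr(Y=m),\qquad
c_m^{(\infty)}=c_m.
\end{equation}
For $r=\infty$ we denote the cumulants by $M(\sigma),B^2(\sigma),\rho(\sigma)$.
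In this case $\mu_n$ is the law of $\{Z_j\}$ given $Y=n$.

Let $\mathcal E(l)$ be the class of sequences that satisfy \eqref{E}. Let
$\mathcal L$ be the class of those for which
\begin{equation}\label{L}
B(\sigma)\to\infty,\qquad
\frac{\rho(\sigma)}{B^3(\sigma)}=o\Big(\frac1{\sqrt{\log\log B(\sigma)}}\Big),
\qquad\sigma\to0^+.
\end{equation}
Our results hold on the class
\[
\G=\mathcal L\cup\bigcup_{l>0}\mathcal E(l).
\]
It contains all sequences \eqref{osc}, and hence all regularly varying
sequences with $l>0$. It also contains the indicators of the primes and of the
$k$th powers, the sequences $\exp(j^\beta)$ with $0<\beta<1$, and the sequences
$j^{-1}\log^\beta j$ with $\beta>0$.

Every $a\in\G$ has $\sum a_j=\infty$. This is clear for $\mathcal E(l)$, and
for $\mathcal L$ it follows from H\"older's inequality
$\sum\lambda_j\ge B^6/\rho^2$. Hence $M(\sigma)=n$ has a unique solution
$\sigma_n>0$, and $\sigma_n\downarrow0$.

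Finally, define
\[
W(\alpha)=2\sum_{j\ge1}a_j\sin^2\pi j\alpha,\qquad
\R=\{\alpha\in\T:W(\alpha)<\infty\},\qquad\R_T=\{\alpha\in\T:W(\alpha)\le T\}.
\]
The function $W$ obeys the first inequality in \eqref{sub}, so $\R$ is a group.
We call its elements \emph{resonances}. Since
$\sin^2\pi\alpha\le2\sin^2\pi j\alpha+2\sin^2\pi(j+1)\alpha$, we have
$\R=\{0\}$ whenever $\sum_j\min(a_j,a_{j+1})=\infty$. In particular,
$\R=\{0\}$ under \eqref{osc}.

\section{Asymptotic formulae and limiting laws}

The standard proofs of a local limit theorem show that $|\varphi|=o(B^{-1})$
outside a neighbourhood of the origin. For $a\in\G$ such a bound can fail, so
we estimate the integral of $|\varphi|^{1/2}$ instead. We start with a
classical property of positive definite functions, going back to Wiener.

\begin{lemma}\label{wiener}
For any intensity and any interval $I\subset\mathbb R$ of length $u$,
\[
\int_Ie^{-V}d\alpha\le2\int_{-u}^ue^{-V}d\alpha.
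\]
\end{lemma}

\begin{proof}
We have $e^{-V(\alpha)}=E\,\e(\alpha X)$, where $X$ is the difference of two
independent sums with intensity $\lambda/2$. The function
$\Delta(\alpha)=(1-|\alpha|/u)_+$ has Fourier transform $\hat\Delta\ge0$. If
$\beta$ is the midpoint of $I$, then
\[
\frac12\int_Ie^{-V}\le\int e^{-V(\alpha)}\Delta(\alpha-\beta)\,d\alpha
=E\big[\e(\beta X)\hat\Delta(X)\big]\le E\hat\Delta(X)\le\int_{-u}^ue^{-V}.
\qedhere
\]
\end{proof}

In the next lemma the intensity is cut into pieces. Each piece is responsible
for one band of frequencies.

\begin{lemma}\label{ladder}
Let $1\le x_1\le\dots\le x_d$. Let $\nu^{(1)},\dots,\nu^{(d)}$ be nonzero
intensities with $\sum_k\nu^{(k)}\le\lambda$, such that $\nu^{(k)}$ is
supported on $j\le x_k$. Put
\[
v_k=\sum_jj^2\nu_j^{(k)},\qquad u_k=\frac1{2x_k},\qquad
w_k=\frac{v_k}{x_{k+1}^2}\quad(k<d).
\]
Then $V(\alpha)\ge2w_k$ for $u_{k+1}\le\|\alpha\|\le u_k$, and
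$V(\alpha)\ge8v_d\|\alpha\|^2$ for $\|\alpha\|\le u_d$. Moreover,
\begin{equation}\label{prod}
\int_\T e^{-V/2}d\alpha\le\frac{6x_1}{\sqrt{v_d}}
\prod_{k<d}\Big(1+\frac4{e^{w_k}-1}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $V_k$ correspond to $\nu^{(k)}$. By \eqref{low},
$V_k(\alpha)\ge8v_k\alpha^2$ for $|\alpha|\le u_k$, which gives the pointwise
bounds. Put
\[
F_k=\exp\big(-\tfrac12(V_k+\dots+V_d)\big),\qquad I_k=\int_{-u_k}^{u_k}F_k.
\]
Then $I_d\le\int_{\mathbb R}e^{-4v_d\alpha^2}d\alpha\le v_d^{-1/2}$.

Let $k<d$. The range $|\alpha|\le u_{k+1}$ contributes at most $I_{k+1}$ to
$I_k$. For $m\ge1$, consider the two intervals
$mu_{k+1}\le|\alpha|\le(m+1)u_{k+1}$. On their intersection with $[-u_k,u_k]$
we have $F_k\le e^{-w_km^2}F_{k+1}$. By Lemma \ref{wiener}, the integral of
$F_{k+1}$ over each of them is at most $2I_{k+1}$. Therefore
\[
I_k\le I_{k+1}\Big(1+4\sum_{m\ge1}e^{-w_km^2}\Big)
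\le I_{k+1}\Big(1+\frac4{e^{w_k}-1}\Big).
\]
Finally, $\T$ is covered by at most $3x_1$ intervals of length $u_1$, so Lemma
\ref{wiener} gives $\int_\T e^{-V/2}\le\int_\T F_1\le6x_1I_1$.
\end{proof}

In the next two lemmas $\lambda$ is given by \eqref{lam}, and $(\sigma,r)$ runs
through an arbitrary sequence with
\begin{equation}\label{reg}
r\to\infty,\qquad\sigma^+:=\max(\sigma,0)\to0.
\end{equation}
The value $r=\infty$ is allowed when $\sigma>0$.

\begin{lemma}\label{three}
Let $a\in\G$. Then:

(a) $B\to\infty$ and $\rho/B^3\to0$;

(b) $B\int_\T e^{-V/2}d\alpha=O(1)$;

(c) for every $T>0$ there are $\delta,H>0$ such that, eventually, $V(\alpha)>T$
whenever $H/B\le\|\alpha\|\le\delta$.
\end{lemma}

\begin{proof}
We will find sequences $1\le\xi_1\le\xi_2\le\dots$ and $\omega_k>0$, depending
only on $a$, with $\omega_k/\log k\to\infty$. For each $(\sigma,r)$ we will
then find an integer $d\to\infty$, intensities $\nu^{(k)}$ supported on
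$j\le x_k:=\xi_k$ for $k<d$, and a number $x_d\ge x_{d-1}$, such that
\begin{equation}\label{want}
\sum_{k<d}\nu^{(k)}\le\frac\lambda2,\qquad x_d\ge\frac{2\rho}{B^2},\qquad
w_k\ge\omega_k\ \ (k\le d-2),\qquad w_{d-1}\to\infty.
\end{equation}

We first show that this is enough. Take
$\nu_j^{(d)}=\frac12\lambda_j1_{\{j\le x_d\}}$. Since
$\sum_{j>x_d}j^2\lambda_j\le\rho/x_d\le B^2/2$, we have $v_d\ge B^2/4$. As
$\sum e^{-\omega_k}<\infty$, (b) follows from \eqref{prod}. Next,
$B^2\ge v_{d-1}=w_{d-1}x_d^2$, so $B\to\infty$ and
$\rho/B^3\le x_d/(2B)\to0$. For (c), choose $k_1$ with $\omega_k>T$ for all
$k\ge k_1$. The pointwise bounds of Lemma \ref{ladder} give (c) with
$\delta=1/(2\xi_{k_1})$ and $H=\sqrt T$.

\smallskip
\emph{The case $a\in\mathcal E(l)$.} Put $R=\min(r,1/\sigma^+)$, with
$1/0=\infty$. Then $R\to\infty$, and $\lambda_j\ge a_j/e$ for $j\le R$. Let
$\xi_k=2^{k_0+k}$, and let $d-1$ be the largest $k$ with $\xi_k\le R$. By
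\eqref{E}, for suitable constants $k_0$ and $h$,
\[
\frac12\sum_{j\le\xi_k}j^2\lambda_j\ge2h\xi_k^{l+2}
\ge h\sum_{i\le k}\xi_i^{l+2},\qquad k<d.
\]
So we can remove from $\lambda/2$, one after another, intensities $\nu^{(k)}$
supported on $j\le\xi_k$ with $v_k=h\xi_k^{l+2}$. Take $\omega_k=h\xi_k^l/4$
and $x_d=\max(R,2\rho/B^2)$. Since $v_{d-1}\ge h(R/2)^{l+2}$, it remains to
check that
\begin{equation}\label{jump}
\rho/B^2=o(R^{1+l/2}).
\end{equation}
If $R=r$, this follows from $\rho\le rB^2$. Otherwise $\sigma=1/R$. Fix
$\epsilon>0$ and put $J=\epsilon R^{1+l/2}$. Uniformly in $j>J$,
\[
\log^+a_j=o\big(jJ^{-2/(l+2)}\big)=o(j/R).
\]
Hence, eventually,
\[
\sum_{j>J}j^3\lambda_j\le\sum_{j>J}j^3e^{-j/(2R)}
=O\big(R^4e^{-J/(4R)}\big)=o(1).
\]
Thus $\rho\le JB^2+o(1)$, and \eqref{jump} follows.

\smallskip
\emph{The case $a\in\mathcal L$.} Define $s_k\downarrow0$ by $B(s_k)=2^k$,
$k\ge0$, and put $\xi_k=4\rho(s_k)/B^2(s_k)$. The ratio $\rho(s)/B^2(s)$ is the
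mean of the distribution proportional to $j^2a_je^{-sj}$, so it is
nonincreasing in $s$. Hence $\xi_k$ is nondecreasing, and
$\xi_k=o(2^k/\sqrt{\log k})$ by \eqref{L}. Let
\[
\nu_j^{(k)}=\tfrac12a_j\big(e^{-s_kj}-e^{-s_{k-1}j}\big)1_{\{j\le\xi_k\}}.
\]
Then
\[
2v_k\ge B^2(s_k)-B^2(s_{k-1})-\rho(s_k)/\xi_k=4^k/2.
\]
In particular, $\xi_k\to\infty$.

Let $d$ be the least $k\ge1$ with $\xi_k>r$ or $s_k<\sigma$. Then $d\to\infty$,
and telescoping gives $\sum_{k<d}\nu^{(k)}\le\lambda/2$. We also have
$\rho/B^2\le\xi_d$. This is obvious if $r<\xi_d$. Otherwise $\sigma>s_d$, and
the above mean is not increased by raising $s$ or by truncating at $r$. So
\eqref{want} holds with $x_d=2\xi_d$ and $\omega_k=4^{k-1}/(2\xi_{k+1})^2$.
\end{proof}

We can now locate the frequencies that contribute to $\Pr(Y=m)$. Put
\[
U=U(T,H)=\bigcup_{\gamma\in\R_T}\{\alpha\in\T:\|\alpha-\gamma\|\le H/B\}.
\]

\begin{lemma}\label{local}
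Let $a\in\G$. Then every $\R_T$ is finite. Suppose further that either
$r=\infty$ throughout or $\R=\{0\}$. Then for every $T>0$ and all sufficiently
large $H$,
\[
\limsup B\int_{\T\setminus U}|\varphi|\,d\alpha\le Ce^{-T/2},
\]
where $C$ does not depend on $T$ or $H$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{three}(c), at level $4T$, to $r=\infty$ and $\sigma\to0^+$.
Since $W\ge V$ and $B\to\infty$, we get $W>4T$ on a punctured neighbourhood of
$0$. But $W(\gamma-\gamma')\le4T$ for $\gamma,\gamma'\in\R_T$. So the points of
$\R_T$ are uniformly separated, and $\R_T$ is finite.

Now take $\delta,H$ from Lemma \ref{three}(c), at level $4T$, for the given
sequence $(\sigma,r)$. The continuous functions
$W_N(\alpha)=2\sum_{j\le N}a_je^{-j/N}\sin^2\pi j\alpha$ increase to $W$. Hence
the compact sets $\{W_N\le T\}$ decrease to $\R_T$, and one of them lies in the
open $\delta$-neighbourhood of $\R_T$. For that $N$ we eventually have
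$V\ge W_N$. So $V(\alpha)\le T$ implies $\|\alpha-\gamma\|<\delta$ for some
$\gamma\in\R_T$.

Here $V(\gamma)\le T$, because either $V\le W$ or $\gamma=0$. By \eqref{sub},
$V(\alpha-\gamma)\le4T$, and so $\|\alpha-\gamma\|<H/B$. Thus
$|\varphi|\le e^{-T/2}e^{-V/2}$ outside $U$, and Lemma \ref{three}(b) applies.
\end{proof}

For $\sigma>0$, $\gamma\in\R$ and $m\in\mathbb Z$, define
\begin{equation}\label{sing}
\psi_\sigma(\gamma)=\exp\Big(-W(\gamma)+i\sum_ja_je^{-\sigma j}
\sin2\pi j\gamma\Big),\qquad
\Si_\sigma(m)=\sum_{\gamma\in\R}\psi_\sigma(\gamma)\e(-m\gamma).
\end{equation}
The terms $\gamma$ and $-\gamma$ are complex conjugates, and the term
$\gamma=0$ equals $1$.

\begin{thm}[Local limit theorem]\label{llt}
Let $a\in\G$. Then $\sum_{\gamma\in\R}e^{-W(\gamma)}<\infty$. For $r=\infty$
and $\sigma\to0^+$,
\begin{equation}\label{LLT}
\sqrt{2\pi}\,B\Pr(Y=m)=\Si_\sigma(m)\exp\Big(-\frac{(m-M)^2}{2B^2}\Big)+o(1),
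\end{equation}
uniformly in $m\in\mathbb Z$. If $\R=\{0\}$, then \eqref{LLT} holds, with $1$
in place of $\Si_\sigma(m)$, along every sequence \eqref{reg}.
\end{thm}

\begin{proof}
Fix $T$ and $H$. Let $\gamma\in\R_T$, and let $t=u/B$ with $|u|\le H$. We have
\[
\varphi(\gamma+t)=\varphi(\gamma)\varphi(t)
\exp\sum_j\lambda_j(\e(j\gamma)-1)(\e(jt)-1).
\]
The last sum vanishes if $\gamma=0$. If $\gamma\ne0$, we are in the case
$r=\infty$, so $\lambda\le a$. For fixed $N$, the terms with $j\le N$ tend to
$0$. By the Cauchy--Schwarz inequality, the remaining terms contribute at most
\[
2\pi H\Big(\sum_{j>N}a_j|\e(j\gamma)-1|^2\Big)^{1/2},
\]
which is small for large $N$. So the sum is $o(1)$, uniformly in $u$.

Next, $\varphi(\gamma)=\psi_\sigma(\gamma)+o(1)$, with the convention
$\psi_\sigma(0)=1$ for all real $\sigma$. Taylor's formula gives
\[
\varphi(t)=\e(tM)\exp\big(-2\pi^2u^2+O(H^3\rho/B^3)\big).
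\]
The arcs of $U$ are eventually disjoint. By Lemma \ref{three}(a), uniformly in
$m$,
\begin{equation}\label{major}
B\int_U\varphi(\alpha)\e(-m\alpha)\,d\alpha
=\sum_{\gamma\in\R_T}\psi_\sigma(\gamma)\e(-m\gamma)
\int_{-H}^He^{-2\pi^2u^2}\e\Big(u\frac{M-m}B\Big)du+o(1).
\end{equation}

The same computation for $|\varphi|$, with $H=1$, and Lemma \ref{three}(b) show
that $\sum_{\gamma\in\R_T}e^{-W(\gamma)}$ is bounded independently of $T$. This
is the first assertion. Now combine \eqref{major} with Lemma \ref{local} and
the identity
\[
\int_{\mathbb R}e^{-2\pi^2u^2}\e(ux)\,du=(2\pi)^{-1/2}e^{-x^2/2}.
\]
Letting $H\to\infty$ and then $T\to\infty$ gives the remaining assertions.
\end{proof}

\begin{rem}
Estimating concentration through the sets $\{V\le T\}$ is an idea of Hal\'asz
\cite{Hal}. For uniformly bounded summands, corrections to the local limit
theorem by finitely many rational resonances are studied by Dolgopyat and
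Hafouta \cite{DH}. Divergence of $\sum\|j\alpha\|^2$ over a set of parts
appears in the work of Cassels \cite{Cas}, and a quantitative form of it is a
hypothesis of Roth and Szekeres \cite{RS}. Weights with gaps are treated in
\cite{Gr16,DT,OY} under analytic assumptions on an associated Dirichlet series.
Theorem \ref{llt} needs neither such assumptions nor a rate of divergence.
\end{rem}

\begin{cor}[Asymptotic formulae for $c_n$ and $c_n^{(r)}$]\label{coef}
Let $a\in\G$ and $\Si_n=\Si_{\sigma_n}(n)$.

(i) For large $n$ we have $0<h_1\le\Si_n\le h_2$, and
\begin{equation}\label{cn}
c_n\sim\Si_n\,\frac{\exp\big(S(e^{-\sigma_n})+n\sigma_n\big)}
{\sqrt{2\pi}\,B(\sigma_n)},\qquad n\to\infty.
\end{equation}

(ii) Let $\R=\{0\}$, and let $\sigma=\sigma_{n,r}$ be the real solution of
$\sum_{j\le r}ja_je^{-\sigma j}=n$. Then, uniformly in $r\ge r_0$,
\begin{equation}\label{cnr}
c_n^{(r)}\sim\Big(2\pi\sum_{j\le r}j^2a_je^{-\sigma j}\Big)^{-1/2}
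\exp\Big(\sum_{j\le r}a_je^{-\sigma j}+n\sigma\Big),\qquad n\to\infty.
\end{equation}
\end{cor}

\begin{proof}
(i) By \eqref{rep} and Theorem \ref{llt}, we need only show that
$B\Pr(Y=n)\ge h$ at $\sigma=\sigma_n$. Let $a^*$ be obtained from $a$ by
halving $a_1,\dots,a_{r_0}$. Then $a^*\in\G$, because \eqref{E} and \eqref{L}
are stable under multiplication of the terms by factors in $[\frac12,1]$. Mark
the quantities belonging to $a^*$ with an asterisk.

We have $Y=Y^*+X$, with $X$ independent of $Y^*$, and $M^*=n+O(1)$,
$B^*\sim B$. By the choice of $r_0$, there is $s_0$ such that
$\liminf_n\Pr(X=s)>0$ for every $s\ge s_0$. The average of
$\Si_\sigma^*(n-s)$ over $s_0\le s<s_0+N$ differs from $1$ by at most
\[
\sum_{\gamma\in\R\setminus\{0\}}e^{-W^*(\gamma)}
\min\Big(1,\frac1{2N\|\gamma\|}\Big).
\]
Fix $N$ so large that this is less than $1/2$. Theorem \ref{llt}, applied to
$a^*$, gives
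\[
\Pr(Y=n)\ge\sum_{s_0\le s<s_0+N}\Pr(X=s)\Pr(Y^*=n-s)\ge h/B.
\]

(ii) By passing to subsequences, we may assume that $r\to\infty$ or that $r$ is
constant. In the first case \eqref{reg} holds, since
$\sigma_{n,r}\le\sigma_n$, and we apply Theorem \ref{llt}. In the second case
$\sigma\to-\infty$, $B\to\infty$ and $\rho\le rB^2$. By Taylor's formula,
\eqref{low} and dominated convergence, the range $|\alpha|\le1/(2r)$
contributes $(1+o(1))/(\sqrt{2\pi}B)$ to $\Pr(Y=n)$. Outside this range
$V\ge he^{|\sigma|}$, because $r\ge r_0$. As $B^2=O(e^{r|\sigma|})$, we have
$|\varphi|=o(B^{-1})$ there.
\end{proof}

We turn to clustering. Let $\tilde a$ be a sequence, depending on $n$, with
$0\le\tilde a_j\le a_j$. Mark each cluster of size $j$ independently with
probability $\tilde a_j/a_j$. Let $\tilde K_j$ be the number of marked clusters
of size $j$, and put $\tilde\lambda_j=\tilde a_je^{-\sigma_nj}$.

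\begin{lemma}\label{mark}
Let $a\in\G$. Suppose that $\sum_j\tilde\lambda_j=O(1)$ and that
$\tilde a_j\to0$ for every fixed $j$. Then the total variation distance between
$\{\tilde K_j\}$ and a sequence of independent Poisson$(\tilde\lambda_j)$
variables tends to $0$.
\end{lemma}

\begin{proof}
Take $r=\infty$ and $\sigma=\sigma_n$. Write $Y=\tilde Y+X$, with independent
summands of intensities $\tilde\lambda$ and $\lambda-\tilde\lambda$. As in
\cite{AT}, the law of $\{\tilde K_j\}$ has a density with respect to the
Poisson law. This density is $\Pr(X=n-y)/\Pr(Y=n)$, evaluated at $y=\tilde Y$.
Moreover,
\[
\Pr(X=n-y)-\Pr(Y=n)=\int_\T\varphi(\alpha)\e(-n\alpha)
\Big(\frac{\e(y\alpha)}{\tilde\varphi(\alpha)}-1\Big)d\alpha,
\]
where $\tilde\varphi$ is the characteristic function of $\tilde Y$.

The function $\theta(\alpha)=\sum_j\tilde\lambda_j|\e(j\alpha)-1|$ is uniformly
bounded. It dominates both $E|\e(\alpha\tilde Y)-1|$ and the modulus of the
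exponent in $\tilde\varphi$. So
$E|\e(\alpha\tilde Y)/\tilde\varphi(\alpha)-1|\le2\theta e^\theta$. Since
$\Pr(Y=n)\ge h/B$, the distance in question is at most
\[
CB\int_\T|\varphi|\,\theta\,d\alpha.
\]

By Lemma \ref{local}, the complement of $U$ contributes $O(e^{-T/2})$. The set
$U$ has measure $O(1/B)$, so it is enough to show that $\theta\to0$ uniformly
on $U$. For $\gamma\in\R_T$ and $|t|\le H/B$, the Cauchy--Schwarz and H\"older
inequalities give
\begin{align*}
\theta(\gamma+t)&\le\theta(\gamma)+2\pi|t|\sum_jj\tilde\lambda_j\\
&\le\Big(\sum_j\tilde\lambda_j\Big)^{1/2}
\Big(\sum_j\tilde a_j|\e(j\gamma)-1|^2\Big)^{1/2}
+2\pi H\Big(\sum_j\tilde\lambda_j\Big)^{2/3}\frac{\rho^{1/3}}B.
\end{align*}
The first term tends to $0$ by dominated convergence, as $W(\gamma)<\infty$.
The second tends to $0$ by Lemma \ref{three}(a).
\end{proof}

\begin{thm}[The largest cluster]\label{large}
Let $a\in\G$ and $\Lambda_n(r)=\sum_{j>r}a_je^{-\sigma_nj}$.

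(i) As $n\to\infty$,
\begin{equation}\label{max}
\sup_{r\ge0}\big|\Pr(\bar q_n\le r)-e^{-\Lambda_n(r)}\big|\to0.
\end{equation}

(ii) If $r=r(n)$ and $\Lambda_n(r)=O(1)$, then the total variation distance
between $\{K_j\}_{j>r}$ and a sequence of independent
Poisson$(a_je^{-\sigma_nj})$ variables tends to $0$.

(iii) If $r=r(n)$ and $\Lambda_n(r)\to0$, then
\[
\Pr(\bar q_n>r)=\big(1+O(\Lambda_n(r))\big)\sum_{r<j\le n}a_j\frac{c_{n-j}}{c_n}.
\]
\end{thm}

\begin{proof}
For fixed $r$ we have $\Lambda_n(r)\to\infty$. So $r\to\infty$ in (ii) and
(iii), and (ii) is Lemma \ref{mark} with $\tilde a_j=a_j1_{\{j>r\}}$.

To prove (i), take any integers $r=r(n)$. By passing to subsequences and using
(ii), we may assume that $\Lambda_n(r)\to\infty$. Fix $T>0$, and let $r'\ge r$
be the largest integer with $\Lambda_n(r')\ge T$. Then $r'\to\infty$. Apply
Lemma \ref{mark} with $\tilde a_j=Ta_j1_{\{j>r'\}}/\Lambda_n(r')$. If
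$\bar q_n\le r$, no cluster is marked. Hence
$\limsup\Pr(\bar q_n\le r)\le e^{-T}$, and $T$ is arbitrary.

For (iii), use \eqref{rep} at $\sigma=\sigma_m$. By Theorem \ref{llt} and
Corollary \ref{coef}, for all large $m$ and all $k\ge0$,
\begin{equation}\label{ratio}
\frac{c_{m-k}}{c_m}=e^{-\sigma_mk}\frac{\Pr(Y=m-k)}{\Pr(Y=m)}
\le Ce^{-\sigma_mk}.
\end{equation}
The number $N=\sum_{j>r}K_j$ satisfies
\[
EN=\sum_{j>r}a_j\frac{c_{n-j}}{c_n},\qquad
EN(N-1)=\sum_{j,k>r}a_ja_k\frac{c_{n-j-k}}{c_n}.
\]
In each nonzero term of the double sum, $m=n-j$ exceeds $r$, and
$\sigma_m\ge\sigma_n$. Thus \eqref{ratio} gives
$EN(N-1)\le C\Lambda_n(r)EN$. It remains to use
$EN-EN(N-1)\le\Pr(N\ge1)\le EN$.
\end{proof}

\begin{rem}
Resonances play no role in \eqref{max}. When $\R=\{0\}$, the quotient of
\eqref{cnr} and \eqref{cn} gives the lower tail of $\bar q_n$ for every
$r\ge r_0$, and part (iii) gives the upper tail. So both tails are known with
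relative error $o(1)$, however small they are. For $a_j=1/j$, saddle-point
estimates of $c_n^{(r)}$ over the whole range of $r$ were found by
Manstavi\v cius and Petuchovas \cite{MP}.
\end{rem}

\begin{thm}[The smallest cluster]\label{small}
Let $a\in\G$. If $r\to\infty$, then $\Pr(\underline q_n>r)\to0$. For fixed $r$,
\begin{equation}\label{min}
\Pr(\underline q_n>r)=\frac1{\Si_n}\sum_{\gamma\in\R}\psi_{\sigma_n}(\gamma)
\e(-n\gamma)\exp\Big(-\sum_{j\le r}a_j\e(j\gamma)\Big)+o(1).
\end{equation}
Furthermore, the following conditions are equivalent:

(a) $\sum_ja_j\sin^2\pi j\alpha=\infty$ for all $0<\alpha<1$, that is,
$\R=\{0\}$;

(b) Hayman's formula \cite{Hay} holds, that is, \eqref{cn} holds with $1$ in
place of $\Si_n$;

(c) $c_{n-1}/c_n\to1$;

(d) for every $r$, the counts $K_1,\dots,K_r$ converge jointly in law to
independent Poisson variables with means $a_1,\dots,a_r$;

(e) for every $r$, $\Pr(\underline q_n>r)\to\exp(-\sum_{j\le r}a_j)$.
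\end{thm}

\begin{proof}
Let $r\to\infty$. Choose $N\to\infty$ so slowly that
$t_n=\sum_{N<j\le r}a_je^{-\sigma_nj}\to\infty$. Lemma \ref{mark}, with
$\tilde a_j=Ta_j1_{\{N<j\le r\}}/t_n$, gives
$\limsup\Pr(\underline q_n>r)\le e^{-T}$ for every $T$.

Now fix $r$, and write $f(z)=\exp(-\sum_{j\le r}a_jz^j)=\sum f_kz^k$. Then
$\sum|f_k|<\infty$, and
\[
\Pr(\underline q_n>r)=\sum_kf_kc_{n-k}/c_n.
\]
By \eqref{ratio} and Theorem \ref{llt}, the ratios $c_{n-k}/c_n$ are uniformly
bounded, and they equal $\Si_{\sigma_n}(n-k)/\Si_n+o(1)$ for fixed $k$.
Dominated convergence and \eqref{sing} give \eqref{min}.

The implication (a)$\Rightarrow$(b) is Corollary \ref{coef}. For
(b)$\Rightarrow$(c), define $\sigma_x$ by $M(\sigma_x)=x$ for real $x>0$. Then
$d\sigma_x/dx=-B^{-2}$, and
\[
\frac d{dx}\Big(S(e^{-\sigma_x})+x\sigma_x-\log B(\sigma_x)\Big)
=\sigma_x-\frac{\rho(\sigma_x)}{2B^4(\sigma_x)}\to0.
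\]
For (c)$\Rightarrow$(d), note that the joint factorial moment of
$K_1,\dots,K_r$ of orders $k_1,\dots,k_r$ equals
$(c_{n-s}/c_n)\prod_ja_j^{k_j}$, where $s=\sum jk_j$. The implication
(d)$\Rightarrow$(e) is immediate.

Finally, assume (e) with $r=r_0$. The $n$th coefficient of $g(z)(f(z)-f(1))$ is
then $o(c_n)$. Since $g(|z|)\to\infty$ as $|z|\to1^-$, it follows that
\[
g(z)\big(f(z)-f(1)\big)=o\big(g(|z|)\big),\qquad|z|\to1^-.
\]
Let $\gamma\in\R$ and $z=e^{-\sigma}\e(\gamma)$. Then
$|g(z)|\ge e^{-W(\gamma)}g(|z|)$, so $f(\e(\gamma))=f(1)$. Comparing absolute
values gives $\sum_{j\le r_0}a_j\sin^2\pi j\gamma=0$. Hence $\gamma=0$.
\end{proof}

\begin{rem}
The connection between (c) and (d) is well known; see \cite{Gr13}. Condition
(a) cannot be replaced by a condition on divisibility. Let $a_j=j$ on the
Fibonacci numbers $F_k$, and let $a_j=0$ elsewhere. Then $a\in\mathcal E(1)$.
Also $\sum_{q\nmid j}a_j=\infty$ for every $q\ge2$, because consecutive
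Fibonacci numbers are coprime. But $\gamma=(\sqrt5-1)/2$ satisfies
$\|F_k\gamma\|\le\gamma^k$, so it is a resonance. All of (a)--(e) fail, while
Theorem \ref{large} holds. The use of Fibonacci numbers in counterexamples to
local limit theorems goes back to Gamkrelidze; see the survey \cite{SW}.
\end{rem}

\section{Sharpness of the conditions}

One might hope that a pointwise lower bound on $a$ makes the upper bound in
\eqref{E} unnecessary. In fact, neither the exponent nor the symbol $o$ in
\eqref{E} can be improved.

\begin{prop}\label{sharpE}
For all $l>0$ and $\epsilon>0$ there is a sequence $a$ with
\[
j^{l-1}\le a_j\le j^{l-1}+\exp\big(\epsilon j^{l/(l+2)}\big),\qquad j\ge1,
\]
for which both \eqref{max} and Hayman's formula fail, although $\R=\{0\}$.
\end{prop}

\begin{proof}
We may assume that $\epsilon$ is small. Let $b_j\ge j^{l-1}$, with equality for
all but finitely many $j$. Theorem \ref{llt} applies to $b$, with
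$\Si_\sigma=1$, and $B_b^2(s)\sim\Gamma(l+2)s^{-l-2}$ as $s\to0^+$.

Add $\exp(\epsilon p^{l/(l+2)})$ to the single term $b_p$, and let
$p\to\infty$. At $s=\epsilon p^{-2/(l+2)}$ the added intensity equals $1$, and
\[
p^2/B_b^2(s)\to u:=\epsilon^{l+2}/\Gamma(l+2).
\]
Take $n=\lfloor M_b(s)+p\rfloor$. For the modified sequence,
$n\le M(s)<n+1$, and $-M'=B^2\ge hp^2$ on $[s,2s]$. Hence
$0\le\sigma_n-s=O(p^{-2})$.

At $\sigma_n$ we therefore have $Y=Y_b+pZ$, where $Z$ is Poisson with mean
$t\to1$, and $n=M_b(\sigma_n)+tp$. Also $B^2/B_b^2\to1+u$ and
$\Lambda_n(p-1)\to1$. By Theorem \ref{llt}, uniformly in $k$,
\[
\sqrt{2\pi}\,B_b\Pr(Y_b=n-kp)=\exp\Big(-\frac{(k-t)^2p^2}{2B_b^2}\Big)+o(1).
\]
Put $\Phi(u)=E\exp(-u(\zeta-1)^2/2)$, where $\zeta$ is Poisson$(1)$. Since
$E(\zeta-1)^2=1$ and $E(\zeta-1)^4=4$, we get
\[
\sqrt{2\pi}\,B\Pr(Y=n)\to\sqrt{1+u}\,\Phi(u)=1+\frac{u^2}8+O(u^3)>1.
\]
By the strict Jensen inequality $\Phi(u)>e^{-u/2}$, we also get
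\[
\Pr(\bar q_n\le p-1)\le\Pr(Z=0\mid Y=n)\to\frac{e^{-1-u/2}}{\Phi(u)}<e^{-1}.
\]
Neither limit depends on $b$.

Now start from $j^{l-1}$ and make such additions at $p_1<p_2<\dots$. Take each
$p_i$ so large that, at the corresponding $n_i$, both discrepancies exceed a
fixed positive constant. An addition at $p>n_i$ changes neither $c_{n_i}$ nor
$\mu_{n_i}$. Its effect on $S(e^{-\sigma})$, $M(\sigma)$ and $B(\sigma)$ tends
to $0$ as $p\to\infty$, locally uniformly in $\sigma>0$. So the discrepancies
persist if the $p_i$ grow fast enough.
\end{proof}

One might also hope that, in the absence of resonances, Lyapunov's condition
alone implies the local limit theorem. This is false as well, and the rate in
\eqref{L} is the exact borderline.

\begin{prop}\label{sharpL}
There is a sequence $a$ with $\R=\{0\}$ such that, as $\sigma\to0^+$,
\[
B\to\infty,\qquad\rho/B^3\asymp(\log\log B)^{-1/2},\qquad
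B\max_m\Pr(Y=m)\to\infty.
\]
\end{prop}

\begin{proof}
Let $p_i$ be the least odd integer exceeding $\exp\exp(i^2)$. Put $a_{p_i}=1$
for $i\ge1$, put $a_{2^k}=\frac1{30}\log k$ for $k\ge2$, and put $a_j=0$
otherwise.

If $W(\alpha)<\infty$, then $\|2^k\alpha\|\to0$. Since $\|2x\|=2\|x\|$ for
$\|x\|\le1/4$, this forces $\alpha$ to be a dyadic rational. For a nonzero
dyadic $\alpha\in\T$, the numbers $\|p_i\alpha\|$ are bounded away from $0$.
Hence $\R=\{0\}$.

Let $N=\lfloor\log_2(1/\sigma)\rfloor$. Then $B^2\asymp\sigma^{-2}\log N$ and
$\rho\asymp\sigma^{-3}\log N$, which gives the first two assertions. Also
$\sum_ie^{-\sigma p_i}=o(\log N)$. So, for $1\le m\le N$ and large $N$,
\[
V(2^{-m})\le\frac{\log N}{30}\sum_{k<m}2\pi^24^{k-m}+o(\log N)
\le0.22\log N.
\]
By \eqref{sub}, $V\le0.44\log N+4\pi^2$ on the $N$ arcs
$\|\alpha-2^{-m}\|\le1/B$. These arcs are disjoint, since $\sigma B\to\infty$.
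By Parseval's identity,
\[
B\max_m\Pr(Y=m)\ge B\sum_m\Pr(Y=m)^2=B\int_\T e^{-2V}d\alpha
\ge hN^{0.12}\to\infty.\qedhere
\]
\end{proof}

\begin{rem}
The propositions show that \eqref{E} and \eqref{L} are optimal as growth
conditions. They do not characterise the individual sequences for which the
conclusions hold, and Proposition \ref{sharpL} concerns only the local limit
theorem. We make no claim of optimality for the smallest cluster taken alone,
since the ratio limit (c) can be established under hypotheses of a different
kind \cite{BB03,BB04}. Nor do we estimate $\Pr(\underline q_n>r)$ with small
relative error when $r\to\infty$, as \cite{FG05} does for regularly varying
$a$.
\end{rem}

\section{Application 1: Reversible coagulation-fragmentation processes}

Consider $n$ particles divided into groups that merge and split under mass
action kinetics. Suppose that the ratio of the intensity of the coagulation
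$(i,j)\to i+j$ to that of the reverse fragmentation is $a_{i+j}/(a_ia_j)$, with
$a$ positive. The equilibrium measure is then $\mu_n$; see \cite{DGG} and
\cite[Section 4]{FG05}.

For $a\in\G$, Theorem \ref{large} says that the largest groups at equilibrium
always behave like a Poisson process. By Theorem \ref{small}, the numbers of
groups of fixed sizes become independent Poisson$(a_j)$ variables exactly when
there is no nonzero resonance. The threshold of \cite{FG05} turns out to depend
only on an averaged growth exponent.

\begin{cor}
Put $D(x)=\sum_{j\le x}j^2a_j$. If $D(x)=x^{l+2+o(1)}$ with $l>0$, then
\[
\frac{\log\bar q_n}{\log n}\to\frac1{l+1}\quad\text{in probability}.
\]
\end{cor}

\begin{proof}
The sequence $a$ is polynomially bounded, and $a\in\mathcal E(l/2)$. We have
$M(\sigma)\ge e^{-1}\sigma D(1/\sigma)$ and
$\sum_{x/2<j\le x}ja_j\le2D(x)/x$. Summing over dyadic blocks gives
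$M(\sigma)=\sigma^{-l-1+o(1)}$, so $\sigma_n=n^{-1/(l+1)+o(1)}$. For
$0<\epsilon<1$,
\[
\Lambda_n(\sigma_n^{-1+\epsilon})\ge e^{-1}\sigma_n^2
\big(D(1/\sigma_n)-D(\sigma_n^{-1+\epsilon})\big)\to\infty.
\]
The polynomial bound gives $\Lambda_n(\sigma_n^{-1-\epsilon})\to0$. Now apply
\eqref{max}.
\end{proof}

\begin{rem}
If $a_j\sim j^{l-1}L(j)$ and $\sigma_nr\to\infty$, then
$\Lambda_n(r+t/\sigma_n)\sim e^{-t}\Lambda_n(r)$ for fixed $t$. So \eqref{max}
contains the Gumbel law of \cite{PR}.

It also shows that the behaviour at $r=n^{1/(l+1)}$ is not determined by
$\lim L$. For $a_j=j^{l-1}\log(j+1)$ and this $r$, we have
$\sigma_nr\asymp(\log n)^{1/(l+1)}$, and so $\Lambda_n(r)\to\infty$. Hence
$\Pr(\bar q_n\le r)\to0$. This corrects the value $1$ given for the critical
case $L\to\infty$ in the arXiv version of \cite{FG05}.
\end{rem}

\section{Application 2: Random combinatorial structures and additive number
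systems}

An assembly with $m_j$ labelled components of size $j$ has component law
$\mu_n$, with $a_j=m_j/j!$. So does a permutation with cycle weights $ja_j$.
After normalising the radius of convergence, Section 3 applies to them
directly. Several regular families of cycle weights have been studied
individually \cite{EU,RZ}, and Zeindler \cite{Z} obtained a Poisson process
limit for the long cycles under polynomially growing weights.

Now consider multisets with $m_j$ types of components of size $j$. This is the
same as an additive number system with $m_j$ generators of norm $j$ \cite{Bur}.
The number $p_n$ of elements of size $n$ is given by
\[
\sum_{n\ge0}p_nz^n=\prod_{j\ge1}(1-z^j)^{-m_j}.
\]

\begin{cor}
Let $\gcd\{j:m_j>0\}=1$, and suppose that $\{m_jy^j\}\in\mathcal E(l)$ for some
$l>0$ and $0<y\le1$. Put $a_i=y^i\sum_{jk=i}m_j/k$.

(i) We have $p_n=y^{-n}c_n$, where $c_n$ satisfies \eqref{cn}. If $y=1$, or if
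$m_jy^j\ge hj^{l-1}$ for large $j$, then $\Si_n=1$.

(ii) Let $x_n=ye^{-\sigma_n}$. The size $Q_n$ of the largest component of a
uniformly chosen multiset of size $n$ satisfies
\[
\sup_{r\ge0}\Big|\Pr(Q_n\le r)-\prod_{j>r}(1-x_n^j)^{m_j}\Big|\to0.
\]
\end{cor}

\begin{proof}
(i) Taking logarithms in the product gives $p_n=y^{-n}c_n$. Since
$m_iy^i\le a_i\le i\max_{j\le i}m_jy^j$, we have $a\in\mathcal E(l)$. The
pointwise lower bound implies $\R=\{0\}$, by Section 2. If $y=1$ and
$\gamma\ne0$, choose $j$ with $m_j>0$ and $j\gamma\ne0$ in $\T$. Then
$W(\gamma)\ge2m_j\sum_kk^{-1}\sin^2\pi jk\gamma=\infty$.

(ii) Let $Z_{j,k}$ be independent Poisson$(m_jx_n^{jk}/k)$ variables. The sum
$\sum_kkZ_{j,k}$ is negative binomial with parameters $m_j$ and $x_n^j$. Given
$\sum_{j,k}jkZ_{j,k}=n$, these sums therefore have the joint law of the
component counts of the multiset.

Regard each point counted by $Z_{j,k}$ as a cluster of size $jk$, and mark it
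if $j>r$. This is the marking of Lemma \ref{mark}, with
$\tilde a_i=y^i\sum_{jk=i,\,j>r}m_j/k$. The event $Q_n\le r$ is the absence of
marked clusters. The total marked intensity is $-\sum_{j>r}m_j\log(1-x_n^j)$,
which tends to infinity for fixed $r$. The proof of Theorem \ref{large}(i) now
applies, with this quantity in place of $\Lambda_n(r)$.
\end{proof}

Part (i) removes the restriction $l_1>\frac23l_2$ from the enumeration of
oscillating multisets in \cite{GS,PR}. For $y=1$ it gives Hayman's formula for
every system whose generators satisfy \eqref{E}, with no arithmetic assumption
beyond the condition on the greatest common divisor.

\end{document}
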